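\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\lm}{_{\lambda-\mu}}

\begin{document}

\title[Ferrers ideals and star-shaped complexes]
{Specialized Ferrers ideals and star-shaped complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corso and Nagel described a cellular minimal free resolution for
specializations of generalized Ferrers ideals. We give a direct proof
of their theorem: each subcomplex that has to be acyclic is
star-shaped, because all of its maximal faces share a vertex. The
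argument also shows that their complex is a resolution exactly when
the specialization keeps the minimal generators distinct.
\end{abstract}

\maketitle

\section{Introduction}

A generalized Ferrers ideal has one generator $x_iy_j$ for each box
$(i,j)$ of a diagram with nested rows. The substitution
$y_j\mapsto x_j$ turns it into a quadratic monomial ideal in one set
of variables. Quadratic strongly stable ideals and edge ideals of
threshold graphs arise in this way. The main theorem of Corso and
Nagel \cite[Theorem 3.12]{CN2} says that, if no box lies below the
diagonal, then the rectangles in the diagram form a polyhedral complex
that supports the minimal free resolution of the specialized ideal.
The purpose of this note is to derive their theorem from a single
observation: in every multidegree, the maximal rectangles have a box
in common. The corresponding subcomplex therefore contracts to a
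vertex along straight lines. Section~\ref{sec-prel} fixes notation,
and the proof is given in Section~\ref{sec-spec}. In
Section~\ref{sec-more} we apply it to other diagrams and find the
exact hypothesis under which the theorem holds.

\smallskip

The proof in \cite{CN2} is a reduction to the resolution of Ferrers
ideals, which is established by induction in \cite{CN1} (on this
reduction, see Example~\ref{ex-star}). Later arguments treat related
classes of ideals in arbitrary degree. Nagel and Reiner \cite{NR}
delete one vertex at a time, using a homotopy lemma for vertices that
lie in a unique facet. Dochtermann and Engstr\"om \cite{DE} cover the
squarefree case by folding away one row at a time in the face poset.
Braun, Browder, and Klee \cite[Section 3]{BBK} give one proof by vertex
deletion and another that uses a pair of closure operators for each
factor of a product of simplices. For cointerval ideals there is also
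a construction by mapping cones \cite{DM} and, in degree two, a
contracting homotopy that comes from a Morse matching \cite{Sk}.

The arguments of \cite{DE} and \cite{BBK} are the shortest we know,
and the closest to ours. Statement \eqref{eq-move} below is the
quadratic analogue of the Swapping Lemma of \cite{BBK}, and adjoining
a higher row to a face is the first step of the poset arguments in
both papers. Moreover, for an unspecialized Ferrers diagram the common
box is visible in the description of the facets in
\cite[Section 3]{CN1}. What we add is that a fixed row and a fixed
column can be adjoined to every face at once, in each multidegree of
the specialized complex, and that convexity then finishes the proof.
This removes the inductions, the passage to face posets, and the
homotopy lemmas. Generators that are squares need no separate
treatment, and the resolution of Ferrers ideals becomes a corollary
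instead of an ingredient.

\section{Preliminaries} \label{sec-prel}

Fix a field $K$ and integers $1\le n\le m$. Put
$S:=K[x_1,\ldots,x_m]$ and $[n]:=\{1,\ldots,n\}$, and write
$x_A:=\prod_{i\in A}x_i$ for $A\subseteq[m]$.

Let $X$ be a polyhedral cell complex whose vertices are labeled by
monomials of $S$. The label $w_P$ of a face $P$ is the least common
multiple of the labels of its vertices, with $w_\emptyset:=1$. The
\emph{cellular complex} $\cF_X$ is the complex of free $\ZZ^m$-graded
$S$-modules that has, for each face $P$, a basis element $e_P$ of
homological degree $\dim P+1$ and of the same multidegree as $w_P$.
Its differential is
\[
\partial e_P=\sum_{Q\text{ facet of }P}
\varepsilon(P,Q)\,\frac{w_P}{w_Q}\,e_Q,
\]
where the signs $\varepsilon(P,Q)$ come from a choice of orientations.
If $\cF_X$ is exact in positive homological degrees, we say that it
\emph{resolves} the ideal generated by the vertex labels. The
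resolution is minimal if all entries of its differentials lie in
$(x_1,\ldots,x_m)$.

For a monomial $u$, let $X_{\preccurlyeq u}$ be the subcomplex of
faces whose labels divide $u$. We need one direction of the standard
criterion of Bayer and Sturmfels \cite[Proposition 1.2]{BS}.

\begin{lemma} \label{lem-BS}
If $X_{\preccurlyeq u}$ is empty or contractible for every monomial
$u$, then $\cF_X$ is a resolution.
\end{lemma}

\begin{proof}
In the multidegree of $u$, the complex $\cF_X$ has the $K$-basis
$(u/w_P)e_P$, where $w_P$ divides $u$. In this basis it is the
augmented cellular chain complex of $X_{\preccurlyeq u}$.
\end{proof}

\section{Specializations} \label{sec-spec}

A \emph{diagram} is a subset of $[n]\times[m]$. Its element $(i,j)$ is
the \emph{box} in row $i$ and column $j$, and rows are numbered from
the top. The nonempty faces of the product of simplices
$\Delta_{[n]}\times\Delta_{[m]}$ are the convex polytopes
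$\Delta_A\times\Delta_B$, where $A\subseteq[n]$ and $B\subseteq[m]$
are nonempty. The vertex set of such a face is the \emph{rectangle}
$A\times B$.

\begin{definition}
For a diagram $T$, let $X(T)$ be the complex of all faces
$\Delta_A\times\Delta_B$ with $A\times B\subseteq T$, where the vertex
$(i,j)$ is labeled by $x_ix_j$.
\end{definition}

\begin{lemma} \label{lem-label}
The label of $\Delta_A\times\Delta_B$ is $x_Ax_B$. Consequently, if
$\cF_{X(T)}$ is a resolution, then it is minimal and $2$-linear.
\end{lemma}

\begin{proof}
Every vertex label divides $x_Ax_B$. Conversely, $x_k$ divides some
vertex label if $k\in A\cup B$, and $x_k^2$ is a vertex label if
$k\in A\cap B$. This proves the formula. It shows that a face of
dimension $d\ge0$ has a label of degree $d+2$, which gives the second
assertion.
\end{proof}

We now recall the ideals and complexes studied in \cite{CN2}.

\begin{definition} \label{def-Ferrers}
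Let $\lambda,\mu\in\ZZ^n$ satisfy
\[
0\le\mu_1\le\cdots\le\mu_n<\lambda_n\le\cdots\le\lambda_1=m,
\]
and set $T\lm:=\{(i,j)\mid i\in[n],\ \mu_i<j\le\lambda_i\}$. The
\emph{generalized Ferrers ideal} and its \emph{specialization} are
\begin{align*}
I\lm&:=(x_iy_j\mid (i,j)\in T\lm)\subset
  R:=K[x_1,\ldots,x_n,y_1,\ldots,y_m],\\
\ov I\lm&:=(x_ix_j\mid (i,j)\in T\lm)\subset S.
\end{align*}
We put $\ov X\lm:=X(T\lm)$, and we write $X\lm$ for the same cell
complex with the vertex labels $x_iy_j$.
\end{definition}

By Lemma~\ref{lem-label}, the substitution $y_j\mapsto x_j$ carries
the label of each face of $X\lm$ to its label in $\ov X\lm$. The
inequalities on $\lambda$ and $\mu$ show that $T=T\lm$ is
\emph{closed upwards}:
\begin{equation} \label{eq-up}
(i,j)\in T \text{ and } 1\le h\le i
\quad\Longrightarrow\quad (h,j)\in T.
\end{equation}

Here is the theorem of Corso and Nagel. Its hypothesis says that
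$i\le j$ for every box $(i,j)$ of $T\lm$.

\begin{theorem} \label{thm-main}
Assume that $\mu_i\ge i-1$ for all $i\in[n]$. Then $\cF_{\ov X\lm}$ is
the minimal free $\ZZ^m$-graded resolution of $\ov I\lm$.
\end{theorem}

\begin{proof}
Fix a monomial $u\in S$. Then $(\ov X\lm)_{\preccurlyeq u}=X(D)$,
where
\[
D:=\{(i,j)\in T\lm \mid x_ix_j \text{ divides } u\}.
\]
By Lemmas \ref{lem-BS} and \ref{lem-label}, it suffices to show that
$X(D)$ is contractible if $D\ne\emptyset$. Call a row \emph{occupied}
if it contains a box of $D$. We have
\begin{equation} \label{eq-move}
(i,j)\in D,\ h<i,\ \text{row $h$ occupied}
\quad\Longrightarrow\quad (h,j)\in D.
\end{equation}
Indeed, $(h,j)\in T\lm$ by \eqref{eq-up}. The variables $x_h$ and
$x_j$ both divide $u$, and they are distinct because $h<i\le j$. Hence
$x_hx_j$ divides $u$.

Let $p$ be the top occupied row, and let $q$ be the column of any box
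of $D$ in the bottom occupied row. By \eqref{eq-move}, $D$ contains
$(p,j)$ whenever it has a box in column $j$, and it contains $(i,q)$
whenever row $i$ is occupied. Thus, for nonempty $A$ and $B$,
\[
A\times B\subseteq D \quad\Longrightarrow\quad
(A\cup\{p\})\times(B\cup\{q\})\subseteq D.
\]
So $X(D)$ is a union of convex polytopes that all contain the vertex
$(p,q)$. It is therefore star-shaped, hence contractible.
\end{proof}

\begin{example} \label{ex-star}
Let $\lambda=(5,5,4)$, $\mu=(0,1,2)$, and $u=x_1x_2x_3x_4x_5$. In the
picture, $\star$ marks $(p,q)=(1,4)$, the other boxes of $D$ are
marked $\bullet$, and the boxes of $T\lm\setminus D$ are marked
$\circ$.
\[
\begin{array}{c|ccccc}
  & 1 & 2 & 3 & 4 & 5\\ \hline
1 & \circ & \bullet & \bullet & \star & \bullet\\
2 & & \circ & \bullet & \bullet & \bullet\\
3 & & & \circ & \bullet &
\end{array}
\]
The maximal rectangles in $D$ are $\{1\}\times\{2,3,4,5\}$,
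$\{1,2\}\times\{3,4,5\}$, and $\{1,2,3\}\times\{4\}$. They give a
tetrahedron, a prism, and a triangle, each with $(1,4)$ as a vertex.

This example also explains why we work over $S$ throughout. The proof
in the arXiv version of \cite{CN2} identifies each
$(\ov X\lm)_{\preccurlyeq u}$ with a subcomplex
$(X\lm)_{\preccurlyeq v}$ for some monomial $v\in R$. Here no such $v$
exists: a common multiple of $x_1y_2$ and $x_2y_3$ is divisible by
$x_2y_2$, whereas $(2,2)\notin D$.
\end{example}

The unspecialized resolution of \cite[Theorem 3.2]{CN1} and the Betti
numbers found in \cite{CN1, CN2} now follow.

\begin{corollary}
For all $\lambda$ and $\mu$ as in Definition~\ref{def-Ferrers}, the
complex $\cF_{X\lm}$ is the minimal free $\ZZ^{n+m}$-graded resolution
of $I\lm$ over $R$.
\end{corollary}

\begin{proof}
Add $n$ to all entries of $\lambda$ and $\mu$, apply
Theorem~\ref{thm-main}, and rename $x_{n+j}$ as $y_j$.
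\end{proof}

\begin{corollary}
Under the hypothesis of Theorem~\ref{thm-main}, the resolution of
$\ov I\lm$ is $2$-linear and, for $k\ge1$,
\[
\beta_k(S/\ov I\lm)=
\sum_{i=1}^n\binom{\lambda_i-\mu_i+i-1}{k}-\binom{n}{k+1}.
\]
\end{corollary}

\begin{proof}
Linearity is part of Lemma~\ref{lem-label}. The Betti number counts
the rectangles $A\times B\subseteq T\lm$ with $|A|+|B|=k+1$. If
$\max A=i$, then $A\setminus\{i\}$ is any subset of $[i-1]$, and $B$
is any nonempty subset of $\{\mu_i+1,\ldots,\lambda_i\}$. This leaves
$\binom{\lambda_i-\mu_i+i-1}{k}-\binom{i-1}{k}$ choices. Now sum over
$i$.
\end{proof}

\section{Cointerval graphs and other diagrams} \label{sec-more}

The proof of Theorem~\ref{thm-main} used only two properties of the
diagram. With no change, it gives:

\begin{proposition} \label{prop-diagram}
Let $T$ be a diagram that is closed upwards and whose boxes $(i,j)$
satisfy $i\le j$. Then $\cF_{X(T)}$ is the minimal free resolution of
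$(x_ix_j\mid (i,j)\in T)$. \qed
\end{proposition}

\begin{example}
Let $I\subset S$ be generated by monomials of degree two, and take
$n=m$ and $T=\{(i,j)\mid i\le j,\ x_ix_j\in I\}$. If $I$ is strongly
stable or squarefree strongly stable, then $T$ is closed upwards. If
$I$ is the edge ideal of a simple graph on $[m]$, then \eqref{eq-up}
is the condition that defines cointerval graphs in \cite{DE}. Hence
Proposition~\ref{prop-diagram} contains the resolution of
\cite[Theorem 4.4]{DE} in the case of graphs.
\end{example}

In \cite{CN2} the inequalities $\mu_i\ge i-1$ are introduced to keep
the generators distinct after specializing. It turns out that this
consequence is all that is needed.

\begin{proposition} \label{prop-sharp}
Let $\lambda$ and $\mu$ be as in Definition~\ref{def-Ferrers}. Then
$\cF_{\ov X\lm}$ is the minimal free resolution of $\ov I\lm$ if and
only if the monomials $x_ix_j$ with $(i,j)\in T\lm$ are pairwise
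distinct.
\end{proposition}

\begin{proof}
The vertex labels in a minimal resolution form a minimal generating
set, so they are distinct. Conversely, suppose that $T\lm$ never
contains both $(a,b)$ and $(b,a)$ with $a\ne b$. In the proof of
Theorem~\ref{thm-main}, the hypothesis on $\mu$ served only to exclude
the case $h=j$ of \eqref{eq-move}. So let $(i,j)\in D$ with $j<i$, and
let row $j$ be occupied. By \eqref{eq-up}, the diagram $T\lm$ contains
$(j+1,j)$, $(j,j)$ and, if $j>1$, also $(j-1,j)$. Thus it contains
neither $(j,j+1)$ nor $(j,j-1)$. Since its rows are intervals, $(j,j)$
is its only box in row $j$. This row is occupied, so $(j,j)\in D$, as
required.
\end{proof}

\begin{example}
Let $\lambda=(3,2,2)$ and $\mu=(1,1,1)$. Then $\mu_3<2$, but the
generators of $\ov I\lm=(x_1x_2,\,x_1x_3,\,x_2^2,\,x_2x_3)$ are
distinct. Its minimal free resolution is supported on a triangle and
an edge that meet in the vertex $(1,2)$.
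\end{example}

The last example shows that the common vertex is a feature of degree
two. Our argument does not replace those of \cite{NR, DE, BBK} in
higher degree.

\begin{example}
The complex of boxes that resolves $(x_1,x_2)^3$ in \cite{NR} is a
path with the vertices $x_1^3$, $x_1^2x_2$, $x_1x_2^2$, $x_2^3$. No
vertex lies on all three of its edges.
\end{example}

\end{document}
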